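\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newcounter{thm}[section]
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\newenvironment{thm}[1]{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm. #1.}\ \itshape}{\par\medskip}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\qeds}{\hfill$\square$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Connected sets need not have shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a compact connected set $K\subset\RR^3$ of finite area with distinct points $p,q\in K$ such that every curve from $p$ to $q$ has length at least $|p-q|$ outside of $K$.
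This answers a question of Anton Petrunin.
We also show that if a compact connected set in $\RR^n$ is countably 2-rectifiable, then the length outside of it can be made arbitrarily small;
this was known for plane sets.
\end{abstract}

Here we solve the problem ``Shortcut in a connected set'', the sixth one in Anton Petrunin's collection \cite{petrunin}.

A \emph{continuum} is a nonempty compact connected set; it is \emph{nondegenerate} if it has more than one point.
A \emph{curve} is a continuous map defined on a compact interval; it does not have to be rectifiable.
We denote by $\HH^s$ the $s$-dimensional Hausdorff measure, and \emph{area} stands for $\HH^2$.

Let $K$ be a compact set in a Euclidean or Hilbert space, and let $\gamma$ be a curve in this space.
The part of $\gamma$ outside of $K$ consists of at most countably many arcs.
The sum of their lengths will be called the \emph{cost} of $\gamma$ and denoted by $\cost_K\gamma$.
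In other words, one travels in $K$ for free and pays for the length elsewhere.
We say that a continuum $K$ \emph{has shortcuts} if any two of its points can be joined by curves of arbitrarily small cost.

\begin{thm}{Question}\label{question}
Does every continuum in $\RR^n$ have shortcuts?
\end{thm}

The difficulty is that a continuum may contain no nonconstant curves; the pseudoarc is an example.
Nevertheless, Taras Banakh proved that the answer is ``yes'' for $n=2$ \cite{banakh}.
His proof is reproduced in \cite{petrunin}, where the case $n\ge3$ is listed as open.
We show that the answer is ``no'' for every $n\ge 3$.

The example looks as follows; the details are in Section~\ref{sec:null}.
Take a plane Cantor set that projects onto an interval of the $x$-axis, and erect a vertical unit segment over each of its points.
Then close the gaps by horizontal bridges, placing the bridges of even generations at the bottom and those of odd generations at the top.
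This alternating pattern is classical in continuum theory; compare \cite[\S48]{kuratowski}.
The Cantor set is also well known: it is an affine copy of the one-dimensional Sierpi\'nski gasket, whose projections were studied by Richard Kenyon \cite{kenyon}.
Together they produce a set with the following properties; here $x$ denotes the first coordinate in $\RR^3$.

\begin{thm}{Null-set theorem}\label{thm:null}
There is a compact set $K\subset[0,1]^3$ of finite area that contains $(0,0,0)$ and $(1,0,0)$ and meets two conditions.

\textup{(a)} For any $t\in[0,1]$, the plane $x=t$ intersects $K$ in a nonempty connected set.

\textup{(b)} If $\gamma$ is a curve in $\RR^3$ and $\cost_K\gamma<\infty$, then $x(\gamma\cap K)$ has zero Lebesgue measure.
\end{thm}

The proof rests on the fact that a small piece of a curve cannot visit both the top and the bottom.
For such a piece, every other generation of bridges is out of reach, so it has to pay for crossing the corresponding gaps.

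\begin{thm}{No-shortcut theorem}\label{thm:no}
\textup{(a)} For any $n\ge3$, there is a continuum $K\subset\RR^n$ of finite area with distinct points $p,q\in K$ such that
\[\cost_K\gamma\ge|p-q|\]
for any curve $\gamma$ from $p$ to $q$.

\textup{(b)} There is a nondegenerate continuum $X$ in the Hilbert space $\ell^2$ such that
$\cost_X\gamma\ge|p-q|$ for any points $p,q\in\ell^2$ and any curve $\gamma$ from $p$ to $q$.
\end{thm}

So, in these examples no curve is cheaper than the line segment.
The next theorem shows that finite area in (a) cannot be replaced by zero area, and that there is no finite-dimensional example as in (b).

Recall that a set in $\RR^n$ is \emph{countably 2-rectifiable} if it can be covered by a set of zero area and countably many images of Lipschitz maps $\RR^2\to\RR^n$.
In particular, this holds for all plane sets and all sets of zero area.

\begin{thm}{Shortcut theorem}\label{thm:yes}
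\textup{(a)} Every countably 2-rectifiable continuum in $\RR^n$ has shortcuts.

\textup{(b)} Every nondegenerate continuum in $\RR^n$ contains a nondegenerate continuum that has shortcuts.
\end{thm}

The curves are built by the recursion from Banakh's proof.
The new ingredient is the following: if the recursion gets stuck, then there is a Lipschitz function that is nonconstant on some subcontinuum, but constant on all its small subcontinua.
The level sets of such a function are too large for the coarea inequality.

\section{No-shortcut theorem}

We will use two simple observations.

First, if $\pi$ is a $\lambda$-Lipschitz map and $K$, $K'$ are compact sets such that $\pi(K)\subset K'$, then
\begin{equation}\label{eq:lip}
\cost_{K'}(\pi\circ\gamma)\le\lambda\cdot\cost_K\gamma.
\end{equation}
Indeed, $\pi\circ\gamma(t)\notin K'$ implies that $\gamma(t)\notin K$.

Second, if a compact set admits a continuous map onto a continuum with connected fibers, then it is connected.
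Indeed, if it were split into two disjoint nonempty compact sets, then each fiber would lie in one of them, and their images would split the continuum.

\parbf{Proof of \ref{thm:no} modulo \ref{thm:null}.}
Let $K$ be the set provided by \ref{thm:null}.

\parit{Part (a).}
By \ref{thm:null}(a) and the second observation, $K$ is a continuum.
Set $p=(0,0,0)$ and $q=(1,0,0)$.
Applying \eqref{eq:lip} to the orthogonal projection $\RR^n\to\RR^3$, we reduce the statement to the case $n=3$.

Let $\gamma$ be a curve of finite cost from $p$ to $q$.
The function $x\circ\gamma$ takes all values in $[0,1]$.
By \ref{thm:null}(b), almost all of these values are taken on the arcs of $\gamma$ outside of $K$.
Therefore the total length of these arcs is at least $1$.

\parit{Part (b).}
We arrange that every coordinate plays the role of $x$ for some copy of $K$.
Let $X$ be the set of all sequences $(u_1,u_2,\ldots)$ in the Hilbert cube $[0,1]^{\mathbb N}$ such that
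\[(u_i,u_{2i},u_{2i+1})\in K\quad\text{for every } i\ge1.\]
Denote by $X_m\subset[0,1]^{2m+1}$ the compact set defined by the first $m$ of these conditions; so $X_0=[0,1]$.
By \ref{thm:null}(a), the projection $X_m\to X_{m-1}$ is onto and has connected fibers.
Thus each $X_m$ is a continuum.
The inverse images of $X_m$ in the Hilbert cube form a nested sequence of continua with intersection $X$; hence $X$ is a continuum.
It is nondegenerate since $u_1$ takes all values in $[0,1]$ on $X$.

Let us embed $X$ in $\ell^2$ by setting $v_i=2^{-i}\cdot u_i$, where $v_i$ are the coordinates in $\ell^2$.
For each $i$, the map
\[\pi_i\colon v\mapsto(2^i\cdot v_i,\ 2^{2i}\cdot v_{2i},\ 2^{2i+1}\cdot v_{2i+1})\]
is Lipschitz, and $\pi_i(X)\subset K$.

Let $\gamma$ be a curve in $\ell^2$ from $p$ to $q$ with $\cost_X\gamma<\infty$.
Denote by $\gamma_1,\gamma_2,\ldots$ its arcs outside of $X$, and set $l_{ij}=\length(v_i\circ\gamma_j)$.
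By \eqref{eq:lip}, we can apply \ref{thm:null}(b) to $\pi_i\circ\gamma$; it follows that $v_i(\gamma\cap X)$ has zero measure.
As in part (a), we get
\[|v_i(p)-v_i(q)|\le\sum_j l_{ij}.\]
Applying the Minkowski inequality, first to this sum and then to polygonal lines inscribed in $\gamma_j$, we obtain
\[|p-q|\le\sum_j\Bigl(\sum_i l_{ij}^2\Bigr)^{1/2}\le\sum_j\length\gamma_j=\cost_X\gamma.\]
\qeds

\section{Null-set theorem}\label{sec:null}

\parbf{Construction.}
We start in the $(x,y)$-plane; the vertical coordinate $z$ will be added at the end.

\parit{Rectangles.}
Given a word $w=a_1\ldots a_k$ in the digits $0$, $1$, $2$, set
\[x_w=\sum_{i}a_i\cdot3^{-i},\qquad y_w=\sum_{i:\,a_i=1}3^{-i},\]
\[R_w=[x_w,\,x_w+3^{-k}]\times[y_w,\,y_w+\tfrac12\cdot3^{-k}].\]
We say that $R_w$ is a \emph{rectangle of rank} $k$; the empty word is allowed.
The rectangle $R_w$ contains three rectangles of the next rank.
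Two of them, $R_{w0}$ and $R_{w2}$, sit in its lower corners.
The third one, $R_{w1}$, is attached to the middle of its upper side; rectangles of this form will be called \emph{middle}.

\begin{center}
\begin{tikzpicture}[scale=1.7]
\draw[dotted] (0,0) rectangle (3,1.5);
\filldraw[fill=black!10] (0,0) rectangle (1,.5);
\filldraw[fill=black!10] (1,1) rectangle (2,1.5);
\filldraw[fill=black!10] (2,0) rectangle (3,.5);
\draw[line width=1.6pt] (1,0)--(1,1);
\draw[line width=1.6pt] (2,0)--(2,1);
\node at (.5,.25) {$R_{w0}$};
\node at (1.5,1.25) {$R_{w1}$};
\node at (2.5,.25) {$R_{w2}$};
\node at (.3,1.25) {$R_{w}$};
\end{tikzpicture}
\end{center}

\parit{Cantor set.}
For an infinite sequence of digits $a=a_1a_2\ldots$, the rectangles $R_{a_1\ldots a_k}$ have exactly one common point
\[c(a)=\Bigl(\,\sum_i a_i\cdot3^{-i},\ \sum_{i:\,a_i=1}3^{-i}\Bigr).\]
These points form a compact set; denote it by $C$.
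Note that the points of $C$ on the line $x=t$ correspond to the ternary expansions of $t$.

\parit{Bridges.}
Let $w$ be a word of length $k-1$, and let $h=3^{-k}$.
The two line segments
\[\{x_w+h\}\times[y_w,y_w+h]\quad\text{and}\quad\{x_w+2\cdot h\}\times[y_w,y_w+h]\]
will be called \emph{bridges of rank} $k$; they are shown in bold.
Both lie in $R_w$.
The first one joins $c(w0222\ldots)$ to $c(w1000\ldots)$, and the second joins $c(w1222\ldots)$ to $c(w2000\ldots)$.

Denote by $B_0$ the union of the bridges of even rank, and by $B_1$ the union of the bridges of odd rank.
Finally, set
\[K=\bigl(C\times[0,1]\bigr)\cup\bigl(B_0\times\{0\}\bigr)\cup\bigl(B_1\times\{1\}\bigr).\]

\parbf{Proof of \ref{thm:null}.}
Evidently, $K$ lies in $[0,1]^3$ and contains $(0,0,0)$ and $(1,0,0)$.
Any neighborhood of $C$ contains all but finitely many bridges.
Therefore the sets $C\cup B_0$, $C\cup B_1$, and $K$ are compact.

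For any $k$, the product $C\times[0,1]$ can be covered by $9^k$ cubes with side $3^{-k}$.
The rest of $K$ lies in a countable union of line segments.
Hence $K$ has finite area.

\parit{Sections.}
If $t\in[0,1]$ has only one ternary expansion, then the line $x=t$ contains one point of $C$ and meets no bridges.
In this case, the plane $x=t$ intersects $K$ in a vertical segment.
Otherwise, $t$ has exactly two expansions.
Then the line $x=t$ contains two points of $C$ and exactly one bridge, which joins them.
In this case, the section of $K$ consists of two vertical segments joined at the top or at the bottom.
This proves (a).

\parit{Moats.}
Let $R$ be a middle rectangle of rank $k$, and let $h=3^{-k}$ be its width.
Observe that
\begin{equation}\label{eq:gap}
\dist(R,R')\ge\tfrac h2
\end{equation}
for any other rectangle $R'$ of rank $k$.
Indeed, if $R$ and $R'$ lie in the same rectangle of rank $k-1$, then their projections to the $y$-axis are $\tfrac h2$ apart.
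Otherwise their projections to the $x$-axis are at least $h$ apart.

Define the \emph{moat} of $R$ as
\[M(R)=\{\,v\in\RR^2\mid\tfrac h8<\dist(v,R)<\tfrac h4\,\}.\]
By \eqref{eq:gap}, the moat does not meet the $\tfrac h8$-neighborhood of any rectangle of rank $k$, including $R$ itself.
This gives the following two statements.

\begin{itemize}
\item[(i)] \textit{The moat $M(R)$ meets neither $C$ nor the bridges of ranks other than $k$.}

Indeed, $C$ and the bridges of larger ranks lie in the rectangles of rank $k$.
The $x$-coordinate of a bridge of smaller rank is a multiple of $3\cdot h$, so its distance to $R$ is at least $h$.

\item[(ii)] \textit{Moats of distinct middle rectangles are disjoint.}

For rectangles of the same rank, this follows from \eqref{eq:gap}.
The moat of a rectangle of rank larger than $k$ lies in the $\tfrac h{12}$-neighborhood of a rectangle of rank $k$, so it does not meet $M(R)$.
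\end{itemize}

\parit{Blocked ranks.}
It remains to prove (b).
Let $\gamma$ be a curve with $\cost_K\gamma<\infty$.
Since $\gamma$ is uniformly continuous, it can be divided into finitely many curves of diameter less than $1$.
It is sufficient to prove (b) for each of them.
So we can assume that $\gamma$ does not meet the plane $z=j$, where $j=0$ or $1$.
Let us say that a rank $k$ is \emph{blocked} if $k\equiv j\pmod2$.

Denote by $\sigma$ the projection of $\gamma$ to the $(x,y)$-plane; we can assume that $\sigma$ is not constant.
Set $D=C\cup B_{1-j}$.
If $\gamma(s)\in K$, then $\sigma(s)\in D$.
Therefore
\[\cost_D\sigma\le\cost_K\gamma<\infty.\]
By (i), the moat of a middle rectangle of blocked rank does not meet $D$.

\parit{Paying for visits.}
Let $\mathcal V$ be the set of all middle rectangles of blocked ranks that meet $\sigma$.
Suppose that $R\in\mathcal V$ has width $h$, and $2\cdot h<\diam\sigma$;
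the inequality excludes only finitely many rectangles.
The $\tfrac h4$-neighborhood of $R$ has diameter less than $2\cdot h$, so it does not contain $\sigma$.
It follows that $\sigma$ has an arc in $M(R)$ of length at least $\tfrac h8$.

These arcs lie outside of $D$, and by (ii) they are disjoint.
Since $\cost_D\sigma<\infty$, the sum of the widths of all rectangles in $\mathcal V$ is finite.
By the Borel--Cantelli lemma, the set
\[N=\{\,t\in[0,1]\mid t\in x(R)\text{ for infinitely many }R\in\mathcal V\,\}\]
has zero measure.

\parit{Typical digits.}
Almost every $t\in[0,1]$ has a unique ternary expansion $a=a_1a_2\ldots$, and $a_k=1$ for infinitely many blocked ranks $k$.
Suppose that such a number $t$ belongs to $x(\gamma\cap K)$.
The section of $K$ by the plane $x=t$ is the vertical segment over $c(a)$, so $\sigma$ passes through $c(a)$.
Therefore $R_{a_1\ldots a_k}\in\mathcal V$ whenever $k$ is blocked and $a_k=1$; whence $t\in N$.

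Thus $x(\gamma\cap K)$ lies in the union of two sets of zero measure.
\qeds

\section{Shortcut theorem}

\parbf{Potentials.}
Let $L$ be a continuum in $\RR^n$.
A function $f\colon\RR^n\to\RR$ will be called a \emph{potential} for $L$ if
\begin{itemize}
\item $|f(v)-f(w)|\le\cost_L\gamma$ for any \emph{rectifiable} curve $\gamma$ from $v$ to $w$, and
\item for some $\rho>0$, the function $f$ is constant on every subcontinuum of $L$ with diameter at most $\rho$.
\end{itemize}
The first condition implies that $f$ is 1-Lipschitz.

Every point of a nondegenerate continuum lies in nondegenerate subcontinua of arbitrarily small diameter;
this is a standard corollary of the boundary bumping theorem \cite[Chapter V]{nadler}.
Therefore, if $L$ is nondegenerate and $t\in f(L)$, then $L\cap f^{-1}(t)$ contains a nondegenerate continuum.
Since $f(L)$ is an interval, we get the following.

\begin{thm}{Observation}\label{obs:levels}
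Let $f$ be a potential for $L$.
Suppose that $L\cap f^{-1}(t)$ contains no nondegenerate continuum for almost all $t\in\RR$.
Then $f$ is constant on $L$.
\end{thm}

\begin{thm}{Lemma}\label{lem:potential}
Let $K$ be a continuum in $\RR^n$.
Suppose that for any subcontinuum $L\subset K$, every potential for $L$ is constant on $L$.
Then $K$ has shortcuts.
\end{thm}

\parbf{Proof.}
The first step replaces the planar part of Banakh's argument, and the second step is his recursion \cite{banakh,petrunin}.

\parit{Chains.}
Choose a subcontinuum $L\subset K$, points $a,b\in L$, and $\rho>0$.
A \emph{$\rho$-chain} from $a$ to $v\in\RR^n$ is a sequence of points $a=v_0,\ldots,v_m=v$ with $m\ge1$ and a \emph{link} for each pair $v_{i-1},v_i$.
A link is either a rectifiable curve from $v_{i-1}$ to $v_i$, or a subcontinuum of $L$ of diameter at most $\rho$ that contains both points.
The cost of a chain is the sum of $\cost_L$ over its curves.

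Denote by $f(v)$ the infimum of the costs of $\rho$-chains from $a$ to $v$.
Adding a link to a chain, we see that $f$ is a potential for $L$.
Hence $f(b)=f(a)=0$; that is, there are $\rho$-chains from $a$ to $b$ of arbitrarily small cost.

Concatenating consecutive curves, we can assume that all the points $v_i$ lie in $L$.
The closest-point projection to the convex hull $\conv L$ is 1-Lipschitz and fixes $L$.
So, by \eqref{eq:lip}, we can also assume that all the links lie in $\conv L$.

\parit{Recursion.}
Choose $p,q\in K$ and $\eps>0$.
We construct curves $\gamma_0,\gamma_1,\ldots$ from $p$ to $q$, all defined on $[0,1]$.
Each $\gamma_k$ comes with a subdivision of $[0,1]$ into finitely many closed intervals, marked as \emph{finished} or \emph{unfinished}.
Each unfinished interval $J$ comes with a continuum $L_J\subset K$, and $\gamma_k|_J$ is a line segment with endpoints in $L_J$.

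Let $\gamma_0$ be the line segment from $p$ to $q$, with one unfinished interval $J=[0,1]$ and $L_J=K$.

Suppose that $\gamma_k$ is constructed.
On the finished intervals we change nothing.
For each unfinished interval $J$, choose a $2^{-k-1}$-chain for $L_J$ as above that joins the endpoints of $\gamma_k|_J$.
We can assume that the total cost of these chains is less than $2^{-k-1}\cdot\eps$.
Subdivide $J$ into intervals, one for each link.
If the link is a curve, then let $\gamma_{k+1}$ follow it, and mark the interval as finished.
If the link is a continuum, then assign it to the interval, mark the interval as unfinished, and let $\gamma_{k+1}$ follow the line segment $[v_{i-1},v_i]$.

Both $\gamma_k(J)$ and $\gamma_{k+1}(J)$ lie in $\conv L_J$.
Hence $|\gamma_{k+1}-\gamma_k|\le2^{-k}$ for $k\ge1$, and $\gamma_k$ converges uniformly to a curve $\gamma$ from $p$ to $q$.

If $s\in[0,1]$ never gets into a finished interval, then $\dist(\gamma_k(s),K)\le2^{-k}$ for all $k\ge1$; so $\gamma(s)\in K$.
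The endpoints of finished intervals are mapped to $K$ as well.
Therefore each arc of $\gamma$ outside of $K$ is a part of a curve from one of the chosen chains.
Since $\cost_K\le\cost_{L_J}$, we get
\[\cost_K\gamma\le\sum_{k\ge0}2^{-k-1}\cdot\eps=\eps.\]
\qeds

We will need two standard results.
The first is the coarea formula \cite[3.2.11]{federer}:
if $g\colon\RR^2\to\RR$ is Lipschitz and $E\subset\RR^2$ is measurable, then
\[\int\limits_\RR\HH^1(E\cap g^{-1}(t))\cdot dt=\int\limits_E|\nabla g|.\]
The second is a special case of Samuel Eilenberg's inequality \cite[2.10.25]{federer}:
if $f\colon\RR^n\to\RR$ is Lipschitz, $Z\subset\RR^n$, and $s\ge0$, then
\begin{equation}\label{eq:eilenberg}
\HH^{s+1}(Z)=0\quad\Longrightarrow\quad\HH^s(Z\cap f^{-1}(t))=0\ \text{ for almost all }t.
\end{equation}

\parbf{Proof of \ref{thm:yes}.}
In both parts we verify the assumption of \ref{lem:potential} by means of \ref{obs:levels}.

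\parit{Part (a).}
Suppose that a continuum $K$ is covered by a set $Z$ of zero area and the images of Lipschitz maps $\varphi_1,\varphi_2,\ldots\colon\RR^2\to\RR^n$.
Let $f$ be a potential for a subcontinuum $L\subset K$.

Choose one of the maps $\varphi=\varphi_i$; let $\lambda$ be its Lipschitz constant.
Set $E=\varphi^{-1}(L)$ and $g=f\circ\varphi$; so $E$ is closed and $g$ is Lipschitz.
Let $u\in\RR^2$, and let $e$ be one of the two coordinate vectors.
The curve $r\mapsto\varphi(u+r\cdot e)$ is $\lambda$-Lipschitz, so the definition of a potential gives
\[|g(u+\delta\cdot e)-g(u)|\le\lambda\cdot\HH^1\{\,r\in[0,\delta]\mid u+r\cdot e\notin E\,\}\]
for any $\delta>0$.
By Fubini's theorem and the Lebesgue density theorem on the line, the right-hand side is $o(\delta)$ for almost all $u\in E$.
It follows that $\nabla g=0$ almost everywhere on $E$.

By the coarea formula, $\HH^1(E\cap g^{-1}(t))=0$ for almost all $t$.
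Since $\varphi$ is Lipschitz, the same holds for the set
\[\varphi(E\cap g^{-1}(t))=\varphi(\RR^2)\cap L\cap f^{-1}(t).\]
Taking the union over all $\varphi_i$ and applying \eqref{eq:eilenberg} to $Z$, we get that $\HH^1(L\cap f^{-1}(t))=0$ for almost all $t$.
A nondegenerate continuum has positive $\HH^1$-measure.
So, by \ref{obs:levels}, $f$ is constant on $L$, and by \ref{lem:potential}, $K$ has shortcuts.

\parit{Part (b).}
Given a nondegenerate continuum $K\subset\RR^n$, denote by $d$ the infimum of the Hausdorff dimensions of its nondegenerate subcontinua; note that $1\le d\le n$.
Choose a nondegenerate subcontinuum $K'\subset K$ of dimension less than $d+\tfrac12$; so $\HH^{d+1/2}(K')=0$.

Let $f$ be a potential for a subcontinuum $L\subset K'$.
By \eqref{eq:eilenberg}, the set $L\cap f^{-1}(t)$ has Hausdorff dimension at most $d-\tfrac12$ for almost all $t$.
By the definition of $d$, such a set contains no nondegenerate continuum.
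Again, \ref{obs:levels} and \ref{lem:potential} imply that $K'$ has shortcuts.
\qeds

\section{Postscript}

\parbf{Multiplicity.}
One could also measure the length of $\gamma$ outside of $K$ by $\HH^1(\gamma\setminus K)$, so that repeated visits are free.
This does not change any of the theorems.
Indeed, $\HH^1(\gamma\setminus K)\le\cost_K\gamma$, with equality for simple curves, and the image of any curve with distinct endpoints contains a simple curve with the same endpoints.
This takes care of \ref{thm:no} and \ref{thm:yes}.
The proof of \ref{thm:null} works as it is, since the moats are disjoint as sets.

\parbf{Topology.}
Let $K$ be the continuum constructed in Section~\ref{sec:null}.
Send each point $c(a)$ to the real number $\sum_i2\cdot a_i\cdot5^{-i}$, send each bridge linearly onto the corresponding gap of the obtained Cantor set, and keep the coordinate $z$.
This defines a homeomorphism from $K$ onto a plane continuum, which has shortcuts by Banakh's theorem.
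So having shortcuts is not a topological property of a continuum.

\end{document}
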